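\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\hc{\widehat{\mathbb C}}
\def\B{\mathfrak B}
\def\area{\operatorname{area}}
\def\Im{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\title{Spherical Bloch radius and the order of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Bonk and Eremenko, a non-constant meromorphic function in the plane has inverse branches in spherical discs of every radius less than $\arccos(1/3)$. The constant is attained by an elliptic function, which has order two. In this paper we show that the constant increases under every bound $\rho<2$ on the order, and we find its exact value for all $\rho$ sufficiently close to $2$. The extremal functions are obtained by deforming the Weierstrass function quasiconformally. We also show that a function of finite order attaining the Bonk--Eremenko constant has integer order, and that it is essentially unique if this order is two.
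\end{abstract}

\section{Introduction and main results}

This paper concerns the relation between the growth of a meromorphic function $f:\C\to\hc$ and the discs which it covers univalently. We use the spherical metric of curvature $1$. The \emph{spherical Bloch radius} $\B(f)$ is the supremum of the radii of discs in which a holomorphic branch of $f^{-1}$ exists. The order and the lower order of $f$ are denoted by $\rho(f)$ and $\underline\rho(f)$; see \cite{GO}.

Ahlfors proved that $\B(f)\ge\pi/4$ for non-constant $f$, and Pommerenke improved this to $\pi/3$; see \cite{Po,Mi} and the account in \cite{BE2}. To state the sharp result, put $\omega=e^{i\pi/3}$ and $b_0=\arccos(1/3)$. Map the triangle with vertices $0,1,\omega$ conformally onto a spherical triangle with all angles $2\pi/3$, and continue by reflection. This gives an elliptic function $f_0$, which is a M\"obius image of the Weierstrass function with periods $2,2\omega$.

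\begin{thma}[Bonk and Eremenko \cite{BE2}]
Every non-constant meromorphic function $f$ in the plane satisfies $\B(f)\ge b_0=\B(f_0)$.
\end{thma}

The best constant is also known for functions which omit a value or have only multiple critical points, where it is $\pi/2$ \cite{BE1,BE2}. Restrictions on growth are less well understood. Eremenko \cite[\S2]{Er} records as open the question whether $b_0$ is best possible for rational functions. We study the problem for transcendental functions, that is, the determination of
$$\B_\rho=\inf\{\B(f):\ f \text{ transcendental meromorphic},\ \rho(f)\le\rho\}.$$
Theorem A gives $\B_\rho=b_0$ for $\rho\ge2$. For $\rho<2$ we know of no earlier lower bound beyond $b_0$.

Our answer involves the modular function $\lambda$, which maps the ideal triangle $\mathcal T$ with vertices $0,1,\infty$ conformally onto the upper half-plane, with $\lambda(\omega)=\omega$. Let $R_\tau$ and $r_\tau$ be the circumradius and the inradius of the Euclidean triangle with vertices $0,1,\lambda(\tau)$. For $b_0\le b<\pi/2$ put
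$$\Omega_b=\left\{\tau\in\mathcal T:\ \frac{4R_\tau}{r_\tau}\le\tan^2b\right\},\qquad
W_b=\bigcap_{\tau\in\Omega_b}\left\{x\in\R^2:\ |x_1+\tau x_2|^2\le\Im\tau\right\}.$$
With $W_b^\circ$ the polar body of $W_b$, define
$$\rho_-(b)=\frac2\pi\area W_b,\qquad \rho_+(b)=\frac2\pi\area W_b^\circ .$$
Euler's inequality $R_\tau\ge2r_\tau$ shows that $\Omega_{b_0}=\{\omega\}$, so $\rho_\pm(b_0)=2$.

\begin{theorem}\label{main}
There is $b_1>b_0$ such that $\rho_-$ is continuous and strictly decreasing on $[b_0,b_1]$, and
$$\B_{\rho_-(b)}=b\qquad\text{for } b_0\le b\le b_1 .$$
The infimum is attained. In particular $\B_\rho>b_0$ for every $\rho<2$, and
\begin{equation}\label{asym}
\B_\rho-b_0\sim\frac{3\,\Gamma(1/3)^{12}}{2^{65/6}\,\pi^6}\,(2-\rho)^2\qquad\text{as }\rho\uparrow2 .
\end{equation}
\end{theorem}

The constant in \eqref{asym} is about $0.234$. We do not compute $b_1$, and for $\rho<\rho_-(b_1)$ we obtain only $\B_\rho\ge b_1$. Theorem \ref{main} follows from a description of all possible orders near $2$.

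\begin{theorem}\label{interval}
Let $b_0\le b\le b_1$. If $f$ is transcendental, $\B(f)\le b$ and $\underline\rho(f)<9/4$, then
$$\rho_-(b)\le\underline\rho(f)\le\rho(f)\le\rho_+(b).$$
Every number in $[\rho_-(b),\rho_+(b)]$ is the order of such a function.
\end{theorem}

We also treat the case of equality in Theorem A.

\begin{theorem}\label{equality}
Let $f$ be transcendental, with $\B(f)=b_0$ and $\underline\rho(f)<\infty$. Then $\rho(f)=\underline\rho(f)$ is an integer $n\ge2$. If $n=2$, then $f=L\circ f_0\circ A$, where $L$ is a rotation of the sphere and $A$ is affine. Every integer $n\geq2$ occurs.
\end{theorem}

From \cite{BE1,BE2} we take the triangulation of the Riemann surface of $f^{-1}$, the comparison of the areas of its triangles with $\pi$, and the idea of changing the side lengths of the triangles. Conformal metrics defined by the distance to the branch points go back to Ahlfors \cite{Ah}, and in the spherical case to \cite{Po,Mi}. That moving critical values can change the order was shown by K\"unzi \cite{Ku}; see \cite{Io} for random deformations of elliptic functions. Perturbations of hexagonal configurations in the Euclidean Bloch problem were studied in \cite{BV}. We also use the standard correctors of periodic homogenization \cite{BLP}.

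\step{Structure of the article.} In Section \ref{s2} we show that defects in an almost regular triangulation carry negative total curvature. In Section \ref{s3} we show that a function of finite lower order has only finitely many defects, and we prove Theorem \ref{equality}. Section \ref{s4} contains the construction of the extremal functions. The order is estimated in Section \ref{s5}.

\section{Surfaces with small Bloch radius}\label{s2}

We fix $\delta=10^{-4}$ and a small absolute constant $\eta>0$. A large number $M$ and then a small number $\varepsilon_0>0$ will be chosen later, and $0\le\varepsilon\le\varepsilon_0$. Positive constants $c,C$ may depend on $\eta$, but not on $M$ or $\varepsilon$.

\step{Spherical triangles.} Let $\Delta$ be a spherical triangle with area $A$, sides $2a_i$ and circumradius $R\le b_0+\varepsilon$. We may assume that $\cos R\ge1/4$. The triangle with all angles $2\pi/3$ has circumradius $b_0$, area $\pi$ and sides $\ell_0=\arccos(-1/3)$. Put $s(\Delta)=\max_i|2a_i-\ell_0|$.

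Let $2\gamma_i$ be the central angles of the sides, so that $\sum\gamma_i=\pi$. Let $\theta_i$ be the signed base angle of the isosceles triangle formed by the $i$-th side and the circumcentre, and let $G_i$ be its signed area. Then
$$\sin a_i=\sin R\sin\gamma_i,\qquad \tan\theta_i=\frac{\cot\gamma_i}{\cos R},\qquad A=\sum G_i=2\sum\theta_i-\pi .$$
Put $\mu(a)=\min\{1,256\sin a\}$ and $F_i=G_i-\mu(a_i)\theta_i$. Part (a) below is a quantitative form of the area estimate in \cite[Lemma 7.2]{BE1}.

\begin{proposition}\label{tri}
\emph{(a)} $A\le\pi+C\varepsilon-c\,s(\Delta)^2$.

\emph{(b)} If $s(\Delta)\le\eta$, then $\sum F_i=(A-\pi)/2$. Otherwise $\sum F_i\le-cA$.
\end{proposition}

\begin{proof}
For $0<\gamma<\pi/2$ the function $\theta$ is strictly concave in $\gamma$, has $\partial_\gamma\theta\le-\cos R$, and increases with $R$. Also $\theta(\pi-\gamma)=-\theta(\gamma)$. Let $R\le b_0$. If all $\gamma_i\le\pi/2$, then $\sum\theta_i\le3\theta(\pi/3)\le\pi$. If some $\gamma_i\ge\pi/2$, then $\sum\theta_i<\pi$, also for degenerate triangles. So $A\le\pi$, with equality only for $R=b_0$ and $\gamma=\gamma^0:=(\pi/3,\pi/3,\pi/3)$. At this point $\partial_RA>0$ and the Hessian in $\gamma$ is negative definite. Taylor's formula and compactness give (a).

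If all $\mu(a_i)=1$, then $\sum F_i=(A-\pi)/2$, and (b) follows from (a) when $\varepsilon_0$ is small. Otherwise, let $\gamma_1\le\gamma_2\le\gamma_3$, so that $\mu(a_1)=256\sin a_1$. Radial projection from the plane triangle with the same vertices is $4$-Lipschitz, so $A\le32\sin a_1\sin a_2$. If $\gamma_3\le\pi/2$, then
$$\sum\mu(a_i)\theta_i\ge\mu(a_1)\pi/6\ge2A.$$
If $\gamma_3>\pi/2$, then $\theta_3=-\theta(\gamma_1+\gamma_2)$ and $\mu(a_3)\le\mu(a_1)+\mu(a_2)$, so
$$\sum\mu(a_i)\theta_i\ge\mu(a_1)\big(\theta(\gamma_1)-\theta(\gamma_1+\gamma_2)\big)\ge\mu(a_1)\gamma_2/4\ge2A .$$
In both cases $\sum F_i\le-A$.
\end{proof}

\step{The triangulation.} Let $h$ be a rational function on $\hc$, or a meromorphic function on $\C$ without asymptotic values. Let $S$ be its domain with the pull-back of the spherical metric. Let $V\subset S$ be a closed discrete set containing the critical points, and suppose that
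$$d:=\operatorname{dist}(\cdot,V)\le b_0+\varepsilon.$$
If $V$ is the critical set, this follows from $\B(h)\le b_0+\varepsilon$.

Then $S$ has a locally finite Delaunay triangulation with vertex set $V$. Each triangle $\Delta$ is inscribed in a disc of radius at most $b_0+\varepsilon$, whose interior misses $V$ and is mapped univalently onto a spherical disc. See \cite[Proposition 8.4]{BE1} and \cite[Lemma 2.3]{BE2}; non-critical points of $V$ do not affect the construction. We write $c_\Delta$ for the circumcentre.

The dual Voronoi graph $\Gamma$ joins the circumcentres of adjacent triangles along the perpendicular bisector of their common side. It divides $S$ into cells. The cell of $v\in V$ is the union of geodesic segments from $v$ to $\Gamma$, along which $d$ is the distance to $v$.

On the bisector of a side of length $2a$, let $y$ be the signed distance from the midpoint. The base angle $\theta$, the area $G$ and $F=G-\mu(a)\theta$ are odd functions of $y$. From $\cos d=\cos a\cos y$ and $\tan\theta=\tan y/\sin a$ we get
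\begin{equation}\label{G}
dG=2(1-\cos d)\,d\theta=\frac{2\sin a}{1+\cos d}\,dy,\qquad (|F|+|G|)\,dy\le C\,dG .
\end{equation}
The measure $dG$ on $\Gamma$ is the image of area under the map sending a point to the end of its segment.

A vertex is \emph{light} if it is a simple critical point, is not $\infty$, and has distance at least $10\delta$ from all other vertices. Otherwise it is \emph{heavy}. A triangle is \emph{good} if $s(\Delta)\le\eta$ and its vertices are light, and \emph{bad} otherwise. A bad triangle sharing a side with a good one is an \emph{interface triangle}. Each of its sides has a light endpoint, so its area is at least $c$.

Let $j(\Delta)$ be the distance from $\Delta$ to the set of bad triangles in the dual graph. If $j(\Delta)\ge4$, then each vertex of $\Delta$ is surrounded by exactly six triangles, all good, because its total angle is $4\pi$. We call such a vertex \emph{perfect}.

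\step{Straightening.} Call a side \emph{far} if both adjacent triangles have $j\ge5$. Let $\widetilde S$ be the spherical cone surface obtained by giving every far side the length $\ell_0$. A triangle is \emph{modified} if it has a far side, and \emph{regular} if it has three. All triangles with $j\ge6$ are regular. We write $\widetilde A$ for areas and $\widetilde\Theta_v$ for total angles in $\widetilde S$.

We parametrize a spherical triangle by a fixed plane triangle, using the affine map onto the plane triangle with the same vertices followed by radial projection. These parametrizations give a $(1+C\eta)$-bi-Lipschitz map $S\to\widetilde S$ which is the identity on unmodified triangles.

A modified triangle is acute and has perfect vertices. It is the union of three quadrilaterals belonging to the cells of these vertices. Hence the decomposition into cells, the function $d$ and formula \eqref{G} carry over to $\widetilde S$.

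Suppose that the set of bad triangles is finite and non-empty, and let $\chi:\widetilde S\to[0,1]$ be continuous. For good $\Delta$, let $o(\Delta)$ be the oscillation of $\chi$ on the union of $\Delta$ and the circumcentres of its three neighbours. Put
$$\mathcal E=\sum_{\text{good}}o(\Delta)^2,\qquad \mathcal J=\sum_{\text{interface}}\chi(c_\Delta)^2,$$
$$\mathcal K=\sum_{\text{good}}(\widetilde A(\Delta)-\pi)\chi(c_\Delta)^2-\sum_{v\text{ light}}(\widetilde\Theta_v-4\pi)\chi(v)^2 .$$

\begin{proposition}\label{cut}
For $M\ge100$ we have
\begin{gather}
\sum_{1\le j(\Delta)\le10}\chi(c_\Delta)^2\le C(\mathcal J+\mathcal E),\label{layer}\\
\mathcal K+c\sum_{1\le j(\Delta)\le\sqrt M}s(\Delta)^2\chi(c_\Delta)^2\le C\Big(\varepsilon M^2+\frac1{\log M}\Big)\mathcal J+C_M\mathcal E .\label{key}
\end{gather}
\end{proposition}

\begin{proof}
Join each good triangle $\Delta$ to an interface triangle $\Delta'$ by a chain of length $j=j(\Delta)$. We claim that at most $Cj$ triangles $\Delta$ have given $j$ and $\Delta'$.

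For $j>4$ the chain passes through one of boundedly many triangles $\Delta_0$ with $j(\Delta_0)=4$. Develop the part from $\Delta_0$ to $\Delta$ into the plane tiling by equilateral triangles. It is encoded by a word of length $j-4$ in the reflection group of this tiling. Every chain of this length from $\Delta_0$ to $\Delta$ is a shortest one and has only perfect vertices. So a braid move, which passes a vertex on its other side, produces another such chain.

By Tits' word property \cite[Theorem 3.3.1]{BB}, braid moves produce a repeated letter in any non-reduced word, and they connect any two reduced words for the same element. Thus our word is reduced, and the end of the developed chain determines $\Delta$. The plane tiling has $3n$ triangles at distance $n\ge1$ from a given one. This proves the claim.

Comparing $\chi(c_\Delta)$ with $\chi(c_{\Delta'})$ along the chain, we obtain
\begin{equation}\label{sphere}
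\sum_{j(\Delta)=j}\chi(c_\Delta)^2\le Cj\,\mathcal J+C_j\,\mathcal E ,
\end{equation}
and \eqref{layer} follows.

Let $\psi_\Delta=1$ for $j(\Delta)\le10$, let $\psi_\Delta=\log(M/j(\Delta))/\log(M/10)$ for $10\le j(\Delta)\le M$, and let $\psi_\Delta=0$ otherwise. Put $\psi_v=\max_{\Delta\ni v}\psi_\Delta$ and
$$p_\Delta=\psi_\Delta\chi(c_\Delta),\qquad p_v=\psi_v\chi(v).$$
Every non-zero term of $\mathcal K$ has $\psi=1$. Let $D_{v,\Delta}$ be the change of the angle of $\Delta$ at $v$ in passing to $\widetilde S$. It vanishes unless $\Delta$ is modified, and $|D_{v,\Delta}|\le Cs(\Delta)$. Its sums over $v$ and over $\Delta$ are the changes of the area and of the total angle. Therefore
$$\mathcal K=\sum_{\text{good}}(A(\Delta)-\pi)p_\Delta^2+\sum_{v\in\Delta}D_{v,\Delta}(p_\Delta^2-p_v^2).$$
Proposition \ref{tri}(a) and the Cauchy--Schwarz inequality give
\begin{equation}\label{cs}
\mathcal K+c\sum_{\text{good}}s(\Delta)^2p_\Delta^2\le C\varepsilon\sum_{\text{good}}p_\Delta^2+C\sum_{\Delta\text{ modified}}\ \sum_{v\in\Delta}(p_\Delta-p_v)^2 .
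\end{equation}
The terms of the last sum vanish for $j(\Delta)>M+3$, and otherwise
$$|p_\Delta-p_v|\le\frac{C\chi(c_\Delta)}{j(\Delta)\log M}+o(\Delta).$$
Now \eqref{sphere} gives \eqref{key}.
\end{proof}

\begin{proposition}\label{charge}
Suppose that $V$ is the critical set, that $\infty\notin V$, and that the set of bad triangles is finite and non-empty. If $\varepsilon_0$ is small enough, then
$$k:=\sum_{v\in V}(\deg v-6)\ge1 ,$$
where $\deg v$ is the number of triangles at $v$.
\end{proposition}

\begin{proof}
Take $\chi\equiv1$, and let $m_v$ be the local degree of $h$ at $v$. Subtract $2\pi/3$ from each angle of $\widetilde S$, and sum first by triangles and then by vertices. This gives
$$-\frac{2\pi}3k=\mathcal K+\sum_{\text{bad}}(A(\Delta)-\pi)-2\pi\sum_v(m_v-2).$$
Let $n$ be the number of triangles with $s>\eta$, plus $\sum(m_v-2)$. A heavy simple critical point is a vertex of a triangle with $s>\eta$. Moreover, at most $4m_v$ triangles with $s\le\eta$ meet at $v$. So there are at most $Cn$ bad triangles, and $n\geq1$.

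By Propositions \ref{tri} and \ref{cut}, the right side is at most
$$\big(C\varepsilon M^2+C/\log M-c\big)n.$$
This is negative if we choose first $M$ and then $\varepsilon_0$.
\end{proof}

\begin{remark}
A triangulation of the sphere has $k=-12$. So Proposition \ref{charge} also shows that $b_0$ is not best possible for rational functions on $\hc$.
\end{remark}

\section{Functions of finite lower order}\label{s3}

Functions with $\B(f)=b_0$ may have asymptotic values, as $f_0(e^z)$ shows. The main step is to exclude this, together with all other infinite sets of defects, when the lower order is finite.

\begin{proposition}\label{finite}
Let $\varepsilon_0$ be small enough. Let $f$ be transcendental, with $\underline\rho(f)<\infty$ and $\B(f)\le b_0+\varepsilon_0/2$. Then $f$ has no asymptotic values, and its triangulation has only finitely many bad triangles.
\end{proposition}

\begin{proof}
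Constants depending on $f$ are written $C_f$. After an affine change of variable, we may assume that $f(0)\neq0,\infty$, that $f$ is univalent in a large fixed disc $|z|<r_0$, and that the radii of this disc have images of spherical length less than $1/10$.

\step{Rational approximation.} Let $r\to\infty$ through a sequence with $T(8r,f)\le r^{C_f}$. In $|z|<4r$ write $f=Qe^g$. Here $Q$ is the rational function with the zeros and poles of $f$ in this disc, normalized by $Q(0)=1$. By the Poisson--Jensen formula, $\deg Q$ and $\max_{|z|\le3r}|g|$ are at most $r^{C_f}$. Replacing $e^g$ by a Taylor polynomial, we get a rational function $h$ of degree at most $r^{C_f}$ with $|h/f-1|\le1/r$ in $|z|\le2r$.

Fix a finite set $E\subset\hc$ which is sufficiently dense, in terms of $\varepsilon_0$. Let $V$ consist of $0$, $\infty$, the critical points of $h$, and the points of $h^{-1}(E)$ in $|z|\ge r$. Then $\#V\le r^{C_f}$.

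We claim that $d\le b_0+\varepsilon_0$ for large $r$. Otherwise a branch $\phi$ of $h^{-1}$ is holomorphic and univalent in a disc of radius $b_0+\varepsilon_0$, with $|\phi|<r$ at the points of $E$. Koebe's distortion theorem gives $|\phi'|\le C(\varepsilon_0)r$ on the concentric disc of radius $b_0+7\varepsilon_0/8$. By the density of $E$, we get $|\phi|<2r$ on the concentric disc of radius $b_0+3\varepsilon_0/4$. There $f\circ\phi$ is uniformly close to the identity. Rouch\'e's theorem then gives $\B(f)>b_0+\varepsilon_0/2$, a contradiction.

So Section \ref{s2} applies to $h$ and $V$, with $\varepsilon=\varepsilon_0$.

\step{The test function.} Let $w:\widetilde S\to\hc$ be conformal, with the values $0,1,\infty$ at $z=0,1,\infty$. As a function of $z$, it is $2$-quasiconformal. Put
$$t=\log|w|,\qquad T=\tfrac13\log r,\qquad \chi=\min\{1,(1-t/T)^+\},\qquad \varphi=\chi^2 .$$
By the H\"older estimates for quasiconformal maps \cite{LV}, we have $\chi=0$ for $|z|\ge r$ when $r$ is large. Also $\chi\to1$ locally uniformly in $z$. Let $H=|\nabla t|/T$ where $-T\le t\le2T$, and $H=0$ elsewhere. Then $\int H^2\,dA=6\pi/T$.

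For $x\notin V$, the ball in $\widetilde S$ of radius $d(x)/10$ about $x$ is a round disc without vertices. Indeed, it either misses the modified triangles or lies in the star of a perfect vertex. The function $w$ is univalent there and omits $0$ and $\infty$.

Call the concentric ball of half this radius a \emph{Whitney disc}. By Koebe's theorem, on a Whitney disc $|\nabla t|$ varies by a bounded factor and $t$ by a bounded amount. The same holds, in a conformal coordinate, on $B(v,3\ell/4)$ when $v\ne0,\infty$ is a simple critical point and $B(v,\ell)$ is a cone containing no other vertex.

Thus, on a bounded chain of such discs of comparable size, the square of the oscillation of $\chi$ is at most $C\int_DH^2\,dA$ for any disc $D$ of the chain. We have $d\ge c$ on the edges of $\Gamma$ dual to the sides of a good triangle. Hence $o(\Delta)^2\le C\int_\Delta H^2\,dA$. Using also the description of $dG$ after \eqref{G}, we obtain
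\begin{equation}\label{energy}
\mathcal E\le C,\qquad \int_\Gamma|\partial_y\chi|^2\,dG\le C .
\end{equation}

\step{A conformal metric.} Let $e^u|dw|$ be the metric of $\widetilde S$ multiplied by $e^U$, where
$$U=\tfrac12\log\tan\frac d2-\log\sin d$$
in the cells of light vertices. In the cells of heavy vertices we add to this
$$\frac1{64}\int_d^{\pi/2}\frac{(1-x/\delta)^+}{\sin x}\,dx .$$
A point of $\Gamma$ with $d<\delta$ borders only heavy cells, so $U$ is continuous off $V$. It is bounded below. Integration in polar coordinates shows that the new metric has total area at most $C\sum\widetilde\Theta_v\le r^{C_f}$.

Let $\nu=-\Delta u$ be its curvature measure. In a cell put $q=-U'(d)\sin d$, so that $q=\cos d-1/2$, plus $(1-d/\delta)^+/64$ in heavy cells. In polar coordinates, $\nu$ has density $\sin d+q'(d)$ inside the cell. The cell contributes $-q\,d\theta$ on $\Gamma$, and the mass at its vertex is $2\pi-\widetilde\Theta_v+q(0)\widetilde\Theta_v$. With $Z$ the $\delta$-neighbourhood of the heavy vertices, \eqref{G} gives
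\begin{equation}\label{nu}
\nu\le\big(dF-(1-\mu)\,d\theta\big)\big|_\Gamma-\mathbf 1_Z\,dA+\sum_v\Big(2\pi-\frac{\widetilde\Theta_v}2\Big)\delta_v+\sum_{v\text{ heavy}}\frac{\widetilde\Theta_v}{64}\,\delta_v .
\end{equation}

Let $\bar u(t)$ be the mean of $u$ on $|w|=e^t$. Then
$$\int\varphi\,d\nu=-\int u\,\Delta\varphi=\frac{4\pi}T\bar u(0)-\frac{4\pi}{T^2}\int_0^T\bar u(t)\,dt .$$
If $r_0$ is large, the circle $|w|=1$ lies in $|z|<r_0/2$. The disc $|z|<r_0$ is close to the heavy vertex $0$, so it is unmodified and $w$ is conformal in $z$ there. Cauchy's estimate gives $\bar u(0)\ge-C_f$. Jensen's inequality and the area bound give $\int_0^T\bar u\,dt\le C_fT^2$. Hence
\begin{equation}\label{lower}
\int\varphi\,d\nu\ge-C_f .
\end{equation}

\step{The contribution of the defects.} We now bound the same integral from above in terms of
$$\mathcal G=\sum_{\text{bad}}A(\Delta)\varphi(c_\Delta).$$
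Note that $\mathcal J\le C\mathcal G$. Let $\sigma>0$ be small.

First consider the masses at heavy vertices in \eqref{nu}. They are negative if the local degree is at least $3$. At non-critical vertices $\varphi$ vanishes, except at $0$, which contributes at most $C$. Also $\varphi(\infty)=0$.

There remain the simple critical points $v$ whose nearest vertex is at a distance $\ell<10\delta$. Each has mass $\pi/16$. The segments from $v$ making an angle at most $\pi/4$ with the direction of that vertex reach $\Gamma$ within distance $3\ell/4$. At their ends $\mu\le1/2$. Divide the measure $(1-\mu)d\theta$ equally between the two adjacent cells. Then $v$ receives mass at least $\pi/8$ in $B(v,3\ell/4)$. For $x$ in this ball,
$$\varphi(v)\le2\varphi(x)+C\int_{B(v,\ell/2)}H^2\,dA,$$
and the balls $B(v,\ell/2)$ are disjoint. So the masses at all heavy vertices, together with the term $-(1-\mu)d\theta$, contribute at most $C$.

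Next let $\Gamma'$ be the part of $\Gamma$ outside the regular triangles. Its edges end at circumcentres or at midpoints of sides, and $F=G=0$ at the midpoints. Integration by parts gives
$$\int_{\Gamma'}\varphi\,dG=\sum_{\text{not regular}}\widetilde A(\Delta)\varphi(c_\Delta)-\int_{\Gamma'}G\,d\varphi .$$
By \eqref{G}, \eqref{layer}, \eqref{energy} and the Cauchy--Schwarz inequality,
\begin{equation}\label{areabound}
\int_{\Gamma'}\varphi\,dG\le C\mathcal G+C .
\end{equation}
In the same way, using \eqref{areabound} and Proposition \ref{tri}(b),
\begin{equation}\label{flux}
\int_{\Gamma'}\varphi\,dF\le\sum_{\text{bad}}\varphi(c_\Delta)\sum_iF_i+\frac12\sum_{\text{good}}(\widetilde A(\Delta)-\pi)\varphi(c_\Delta)+\sigma\mathcal G+C_\sigma .
\end{equation}
The sum over good triangles and the masses at light vertices add up to $\mathcal K/2$.

A bad triangle with $s>\eta$ contributes at most $-cA(\Delta)\varphi(c_\Delta)$ to \eqref{flux}. A bad triangle with $s\le\eta$ contributes at most $C\varepsilon\varphi(c_\Delta)$, and it has a heavy vertex $v$. Let $D_\Delta\subset\Delta\cap Z$ be the Whitney disc centred on the segment $[v,c_\Delta]$ at distance $\delta/2$ from $v$. A bounded chain along this segment shows that
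$$\int_{D_\Delta}\varphi\,dA\ge c\,\varphi(c_\Delta)-C\int_{D_\Delta}H^2\,dA .$$
So the sum over bad triangles and the term $-\mathbf 1_Z\,dA$ together contribute at most $-c\mathcal G+C$.

It remains to treat the regular triangles. On such a triangle $\Delta$, the measure $dF$ has bounded density on three arcs, has total mass zero, and is invariant under the symmetries of $\Delta$. Let $\beta\in W^{1,2}(\Delta)$ be the solution with mean zero of the Neumann problem
$$\int_\Delta\nabla\beta\cdot\nabla g\,dA=\int_{\Gamma\cap\Delta}g\,dF\qquad(g\in W^{1,2}(\Delta)).$$
It is continuous, bounded and symmetric. Its copies therefore fit together on the union of the regular triangles.

Let $\zeta$ be the distance to the complement of this union, divided by $\delta$ and truncated at $1$. Then $\zeta=1$ on triangles with $j>10$. The regular triangles contribute
$$-\int\zeta\beta\,\Delta\varphi+\int\nabla\big((1-\zeta)\beta\big)\cdot\nabla\varphi\,dA .$$
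The first term is bounded, since $\Delta\varphi$ has total variation $O(1/T)$. The second is at most
$$C\sum_{1\le j(\Delta)\le10}\big(\max_\Delta\chi\big)\,\|H\|_{L^2(\Delta)}\le\sigma\mathcal G+C_\sigma,$$
by \eqref{layer}.

Adding these estimates and using \eqref{key}, we find that
$$\int\varphi\,d\nu\le\Big(-c+2\sigma+C\varepsilon_0M^2+\frac C{\log M}\Big)\mathcal G+C_{M,\sigma}.$$
Choose $\sigma$, $M$ and then $\varepsilon_0$, independently of $f$, so that the bracket is negative. Then \eqref{lower} gives $\mathcal G\le C_f$. By \eqref{areabound},
\begin{equation}\label{final}
\int_{\Gamma'}\varphi\,dG\le C_f .
\end{equation}

\step{Passage to the limit.} Let $X\subset\C$ be the set of points which lie in a regular triangle for infinitely many $r$ in our sequence. If $x\ne0$ is not a critical point of $f$, then $d(x)$ is bounded below as $r\to\infty$. So $x$ is joined to the end of its segment by a bounded chain of Whitney discs, and the value of $\varphi$ at that end tends to $1$. By \eqref{final} and Fatou's lemma, $\C\setminus X$ has finite area in the metric pulled back by $f$.

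Let $x\in X$. For infinitely many $r$, the point $x$ is within distance $1.3$ of a perfect vertex. The six triangles at this vertex, their circumdiscs, and discs of fixed radius about their vertices are parametrized by univalent maps omitting $0$ and $\infty$. By Koebe's theorem they converge along a subsequence.

Thus $x$ is within distance $1.3$ of a simple critical point $v$ of $f$ with the following property: $v$ is surrounded by six triangles with $s\le\eta$, whose vertices are critical points and whose circumdiscs are mapped univalently by $f$. In particular, if $D$ is a disc of radius $1/10$, then every component of $f^{-1}(D)$ which meets $X$ is relatively compact and contains no critical point other than such a $v$.

Suppose that the centre $a$ of $D$ is an asymptotic value. The component $D'$ of $f^{-1}(D)$ containing the end of an asymptotic curve misses $X$, so it has finite area. By the length--area inequality, there are circles $|z|=r_n\to\infty$ whose intersections with $D'$ have spherical lengths tending to $0$. These circles meet the asymptotic curve. Hence they eventually lie in $D'$, and $f\to a$ on them.

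If the annulus between two consecutive circles is not contained in $D'$, then by the argument principle it contributes at least half the area of $D$ to the area of $D'$. So $D'$ contains a neighbourhood of $\infty$. This is impossible, since $f$ is transcendental.

Thus $f$ has no asymptotic values. Cover the sphere by finitely many discs $D$ of radius $1/10$. Each component of $f^{-1}(D)$ is relatively compact and has area at least that of $D$, so only finitely many components miss $X$. It follows that all but finitely many critical points are simple and surrounded by six Delaunay triangles with $s\le\eta$. Such critical points are light, and the proposition follows.
\end{proof}

We can now read off the order from the combinatorics.

\begin{proposition}\label{hex}
Let $f$ be as in Proposition \ref{finite}. If $\underline\rho(f)<9/4$, then all triangles are good, and the triangulation is isomorphic to the tiling of the plane by equilateral triangles.
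\end{proposition}

\begin{proof}
Replace every triangle by a Euclidean equilateral triangle of side $1$. The resulting surface is the image of $S$ under a quasiconformal map whose dilatation on a good triangle is at most $1+Cs(\Delta)$. To obtain this map, pass first to the spherical triangle with sides $\ell_0$ and then map conformally.

The new surface is conformally the $w$-plane. It is complete and flat, with finitely many cone points $w_v$. Its metric is therefore
\begin{equation}\label{flat}
\mathrm{const}\cdot\prod_v|w-w_v|^{(\deg v-6)/6}\,|dw| .
\end{equation}
Indeed, a further factor $e^g$ with $g$ harmonic and non-constant would give a path to infinity of finite length, by Huber's theorem \cite{Hu}.

So the number of triangles in $|w|<\varrho$ is comparable to $\varrho^{2+k/3}$. If there is a bad triangle, then $k\ge1$ by Proposition \ref{charge}. The H\"older estimate then gives
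$$\underline\rho(f)\ge\frac{7/3}{1+C\eta}>\frac94,$$
provided that $\eta$ is small. If there is no bad triangle, then all vertices have degree $6$, and \eqref{flat} is the Euclidean metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equality}]
Apply Section \ref{s2} to $f$, with $\varepsilon=0$ and $\chi\equiv1$.

Suppose first that there are no bad triangles. Then $\mathcal K=0$. The proof of \eqref{cs} applies with $j$ replaced by the distance from a fixed triangle, and gives $\sum s(\Delta)^2\psi_\Delta^2\le C/\log M$. Letting $M\to\infty$, we get $s\equiv0$. Hence $f=L\circ f_0\circ A$.

Otherwise $k\ge1$. Letting $M\to\infty$ in \eqref{key}, we get $\sum s(\Delta)^2<\infty$. The dilatation in the proof of Proposition \ref{hex} then tends to $1$ at infinity, so
$$\rho(f)=\underline\rho(f)=2+k/3.$$
It remains to show that $3$ divides $k$.

By \eqref{flat}, there are disjoint simple closed chains $\mathcal C_n$ of $O(n)$ good triangles which surround all bad triangles. Since $\sum1/n=\infty$, the Cauchy--Schwarz inequality gives $\liminf_n\sum_{\mathcal C_n}s(\Delta)=0$.

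Develop a chain $\Delta_0,\dots,\Delta_m=\Delta_0$ into triangles $\Delta_i'$ of the tiling with vertex set $\Z+\omega\Z$. Then $\Delta_m'=g(\Delta_0')$, where $g$ is a symmetry of the tiling with rotation angle $\pm k\pi/3$. We have $f_0\circ g=L_g\circ f_0$, with $L_g$ in the finite tetrahedral group.

Choose rotations $L_i$ such that the vertices of $L_if_0(\Delta_i')$ are within $Cs(\Delta_i)$ of the corresponding vertices of $f(\Delta_i)$. Consecutive triangles share a side, so
$$\|L_{i+1}-L_i\|\le C\big(s(\Delta_i)+s(\Delta_{i+1})\big).$$
Hence $\|L_g-\mathrm{id}\|\le C\sum s(\Delta_i)$, and $L_g=\mathrm{id}$ for a suitable chain. This means that $g(z)=\pm z+\text{period}$, so $3$ divides $k$.

Finally, $f_0$ is even, so $f_0(z^{n/2})$ is meromorphic of order $n$. An inverse branch of this function gives one of $f_0$ in the same disc. Its Bloch radius is therefore $b_0$.
\end{proof}

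\section{The construction}\label{s4}

From now on the triangulation is that of $\R^2$ with vertex set $\Z^2$ and faces $n\pm\Delta^+$, where $\Delta^+$ has vertices $(0,0),(1,0),(0,1)$. A spherical triangle with $s\le\eta$ is described by the coordinates $(\alpha,\gamma)$, where $\alpha=A-\pi$. We call this pair its \emph{shape}.

The parametrization of Section \ref{s2} gives a metric on $\Delta^+$ which depends smoothly on the shape. We use the same parametrization on $n+\Delta^+$ and $n-\Delta^+$, by means of the maps $x\mapsto n\pm x$. Our surfaces then become metrics on $\R^2$ which are uniformly bi-Lipschitz to the Euclidean one.

\step{Periodic surfaces.} Give every face the same shape $(0,\gamma)$. All total angles are $4\pi$, and the maps $x\mapsto n\pm x$ are isometries. So there is an odd uniformizing coordinate $\xi$ with
$$\xi(x+n)=\xi(x)+n_1+n_2\tau,\qquad \tau=\tau(\gamma).$$

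The quotient by the maps $x\mapsto2n\pm x$ is a round sphere tiled by four congruent triangles. The quotient map is a M\"obius image of the Weierstrass function of $\xi$ with periods $2,2\tau$. After a rotation, the four vertices have the form $(\pm e_1,\pm e_2,\pm e_3)\in\R^3$ with an even number of minus signs.

The products of opposite edges of this tetrahedron are $4(1-e_i^2)$, with sum $8$. By M\"obius invariance, they are proportional to the sides $l_i$ of the triangle $0,1,\lambda(\tau)$. If $l$ is its semiperimeter, then $e_i^2=(l-l_i)/l$. The faces have distance $(\sum e_i^{-2})^{-1/2}$ from the origin. Hence their spherical circumradius satisfies
\begin{equation}\label{radius}
\tan^2R=\sum\frac l{l-l_i}-1=\frac{4R_\tau}{r_\tau}.
\end{equation}
The $l_i$ are also proportional to $\sin^2\gamma_i$. So $\gamma\mapsto\tau$ is a local diffeomorphism with $\tau(\gamma^0)=\omega$.

Let $a_b(\gamma)+\pi$ be the area of the triangle with circumradius $b$ and central angles $2\gamma_i$. A triangle of shape $(\alpha,\gamma)$ has $R\le b$ if and only if $\alpha\le a_b(\gamma)$. Near $\gamma^0$, the function $a_b$ is uniformly strictly concave, with its maximum at $\gamma^0$. For $b$ near $b_0$, formula \eqref{radius} identifies $\Omega_b$ with the convex set $\{a_b\ge0\}$, of diameter $O(\sqrt{b-b_0})$.

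Put
$$Q_\tau(x)=\frac{|x_1+\tau x_2|^2}{\Im\tau},\qquad N(x)^2=\max_{\tau\in\Omega_b}Q_\tau(x),\qquad p^\perp=(p_2,-p_1).$$
Then $N$ is a strictly convex norm with unit ball $W_b$.

For $p\in\R^2$, let $u_{\tau,p}$ be the real-linear function of $\xi$ with $u_{\tau,p}(x+n)=u_{\tau,p}(x)+p\cdot n$. It has the form $p\cdot x+Y_{\tau,p}(x)$, where $Y_{\tau,p}$ is bounded, odd, periodic and locally in $W^{1,2}$. Its Dirichlet integral over the unit square is $Q_\tau(p^\perp)$. By Dirichlet's principle, this is the least value among functions with the same periods.

The next inequality will show that oscillations in the shapes of the triangles cannot improve on the periodic surfaces.

\begin{proposition}\label{cell}
Let $b_0<b\le b_1$, with $b_1$ close to $b_0$, and let $p\ne0$. There is a unique $\tau^*\in\Omega_b$ with $Q_{\tau^*}(p^\perp)=N(p^\perp)^2$. Let $E(\alpha,\gamma)$ be twice the Dirichlet integral of $u_{\tau^*,p}$ over $\Delta^+$, in the metric of shape $(\alpha,\gamma)$. Then there is $\kappa$, with $0\le\kappa\le C_b|p|^2$, such that
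$$E(\alpha,\gamma)+\kappa\alpha\le N(p^\perp)^2$$
for every triangle with $s\le\eta$ and $R\le b$.
\end{proposition}

\begin{proof}
We may assume that $|p|=1$. The function $q(\gamma)=Q_{\tau(\gamma)}(p^\perp)$ satisfies $|\nabla q|\ge c$ near $\gamma^0$. So any maximum point $\gamma^*$ of $q$ on $\{a_b\ge0\}$ lies on the boundary, and there
$$\nabla q+\kappa_0\nabla a_b=0,\qquad c\,(b-b_0)^{-1/2}\le\kappa_0\le C_b .$$
For $b_1$ close to $b_0$, the function $q+\kappa_0a_b$ is strictly concave. This gives uniqueness.

The function $E$ is smooth in the shape, with $C^2$ norm bounded independently of $p$ and $b$. By symmetry and Dirichlet's principle, $E(0,\gamma)\ge q(\gamma)$, with equality at $\gamma^*$. Hence $\nabla_\gamma E(0,\gamma^*)=\nabla q(\gamma^*)$.

Put $\kappa=\kappa_0-\partial_\alpha E(0,\gamma^*)$. Since $\kappa$ is large, $E+\kappa\alpha$ increases with $\alpha$. For $R\le b$ it is therefore at most
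$$E(a_b(\gamma),\gamma)+\kappa a_b(\gamma).$$
This function of $\gamma$ is concave, again because $\kappa$ is large. Its gradient vanishes at $\gamma^*$, where its value is $q(\gamma^*)=N(p^\perp)^2$.
\end{proof}

By uniqueness, $\tau^*$ depends continuously on $p$, and $N$ is $C^1$ away from $0$. The norm
$$N^*(x)=\max\{p\cdot x:\ N(p^\perp)\le1\}$$
is also $C^1$ away from $0$. Its unit ball is a rotation of $W_b^\circ$, and $N((\nabla N^*)^\perp)=1$.

Let $P$ denote either $N$ or $N^*$. There is a continuous function $\tau_P:\R^2\setminus\{0\}\to\Omega_b$, homogeneous of degree $0$, such that
\begin{equation}\label{touch}
Q_{\tau_P(x)}\ \text{ and }\ P^2\ \text{ have the same value and gradient at } x .
\end{equation}
For $P=N$, take the maximizer of $Q_\tau(x)$. For $P=N^*$, take the maximizer of $Q_\tau(p^\perp)$ with $p=\nabla N^*(x)$. In the second case, the norms $Q_\tau(\cdot^\perp)^{1/2}$ and $N(\cdot^\perp)$ touch at $p$. Their duals $Q_\tau^{1/2}$ and $N^*$ therefore touch at $x$.

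\begin{proposition}\label{construct}
There is a transcendental meromorphic function $f_P$ with $\B(f_P)\le b$ and with the above triangulation, for which the shape of the face at $x$ differs by $o(1)$ from that of the periodic surface with parameter $\tau_P(x)$ as $x\to\infty$.
\end{proposition}

\begin{proof}
Let $\gamma_P(x)$ correspond to $\tau_P(x)$, and put
$$\gamma(x)=\gamma^0+\vartheta(|x|)\big(\gamma_P(x)-\gamma^0\big).$$
Here $\vartheta$ vanishes on a long initial interval and then increases to $1$. The oscillation of $\gamma_P$ on the face at $x$ tends to $0$ as $x\to\infty$. So we can let $\vartheta$ increase so slowly that the oscillation of $\gamma$ on this face is at most $\sigma(1-\vartheta(|x|))$, for a prescribed $\sigma>0$.

The four vertices of the tetrahedron associated with $\gamma$ are labelled by $(\Z/2\Z)^2$ and can be chosen smoothly in $\gamma$. Assign to $n\in\Z^2$ the vertex with label $n\bmod2$ of the tetrahedron associated with $\gamma(n)$. Map each face onto the spherical triangle spanned by the three values assigned to its vertices.

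This defines a quasiregular map $\R^2\to\hc$, of local degree $2$ at each point of $\Z^2$. By the measurable Riemann mapping theorem, it is the composition of a quasiconformal homeomorphism onto $\C$ and a meromorphic function $f_P$.

The face at $x$ has shape $(0,\gamma(x))+O(\sigma(1-\vartheta))$. By concavity,
$$a_b(\gamma(x))\ge(1-\vartheta)\,a_b(\gamma^0),$$
and $a_b(\gamma^0)>0$. So for small $\sigma$ every face has circumradius at most $b$. Every point is then within distance $b$ of a critical point, and $\B(f_P)\le b$.
\end{proof}

\section{Estimate of the order}\label{s5}

Let $b_0<b\le b_1\le b_0+\varepsilon_0/2$. Let $f$ have the triangulation of Section \ref{s4}, with all faces satisfying $s\le\eta$ and $R\le b$. For $P=N$ or $P=N^*$, let $m(\varrho)$ be the conformal modulus of $\{1<P(x)<\varrho\}$ in the metric of $f$. It is normalized so that a round annulus with ratio $r$ has modulus $(\log r)/2\pi$.

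The map $x\mapsto z$ is quasiconformal, so $\log|z|=2\pi m(\varrho)+O(1)$ on $\{P=\varrho\}$. The set $\{P<\varrho\}$ has spherical area comparable to $\varrho^2$. Therefore
\begin{equation}\label{order}
\underline\rho(f)=\liminf_{\varrho\to\infty}\frac{\log\varrho}{\pi m(\varrho)},\qquad
\rho(f)=\limsup_{\varrho\to\infty}\frac{\log\varrho}{\pi m(\varrho)} .
\end{equation}

\begin{proposition}\label{patch}
Let $p(x)\cdot dx$ be a closed $1$-form on $\R^2\setminus\{0\}$, with $p$ continuous, nowhere zero and homogeneous of degree $-1$. Put
$$e(x)=N(p(x)^\perp)^2.$$
For every $\sigma>0$ there is a bounded function $Y\in W^{1,2}_{\rm loc}$ such that the Dirichlet integral of $p\cdot dx+dY$ over $\{1<P<\varrho\}$, in the metric of $f$, is at most
$$(1+\sigma)\int_{1<P<\varrho}e(x)\,dx+O(1).$$
If $f=f_P$, the same holds with $e(x)=Q_{\tau_P(x)}(p(x)^\perp)$.
\end{proposition}

\begin{proof}
Tile the plane by lattice squares $\Sigma$ of large fixed side $L$. On a square far from the origin, let $p_\Sigma$ be the value of $p$ at the centre. Then $p=p_\Sigma+o(|p_\Sigma|)$ on $\Sigma$. Take $\tau^*$ and $\kappa$ from Proposition \ref{cell} for $p_\Sigma$. Let $Y$ be $Y_{\tau^*,p_\Sigma}$, multiplied by a cut-off which vanishes on $\partial\Sigma$ and equals $1$ at distance at least $1$ from it. Put $Y=0$ on the remaining squares.

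By Proposition \ref{cell}, the Dirichlet integral over $\Sigma$ is at most
$$L^2N(p_\Sigma^\perp)^2-\frac\kappa2\sum_{\Delta\subset\Sigma}(A(\Delta)-\pi)+\big(CL+o(1)\big)|p_\Sigma|^2 .$$
The sum equals the sum over all angles in $\Sigma$ of their differences from $2\pi/3$. Each interior vertex contributes $4\pi-6\cdot2\pi/3=0$, so the sum is $O(L)$. The relative error is thus $O(1/L)+o(1)$, which proves the first assertion.

For the second, use the value of $\tau_P$ at the centre of $\Sigma$ instead of $\tau^*$. By Proposition \ref{construct}, the metric on $\Sigma$ differs by $o(1)$ from the corresponding periodic metric. The Dirichlet integral is then $L^2e+O(L|p_\Sigma|^2)+o(|p_\Sigma|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interval}]
The case $b=b_0$ is contained in Theorem \ref{equality}. Let $b>b_0$. By Proposition \ref{hex}, any $f$ as in the theorem has the form considered above. Let $v_P$ be the area of $\{P\le1\}$, so that
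$$\int_{1<P<\varrho}P^{-2}\,dx=2v_P\log\varrho .$$
We use the two closed forms
$$\phi_1=\frac{x_1\,dx_2-x_2\,dx_1}{2v_PP^2},\qquad \phi_2=d\log P .$$

The form $\phi_1+dY$ has period $1$ around the annulus, so its Dirichlet integral is at least $m(\varrho)$. The function $\log P+Y$ increases by $\log\varrho+O(1)$ across the annulus, so its Dirichlet integral is at least $(\log\varrho-O(1))^2/m(\varrho)$. By Proposition \ref{patch} and \eqref{order}, we obtain two implications:
\begin{align}
e=(2v_PP)^{-2}\ \text{ for }\phi_1\quad&\Longrightarrow\quad\underline\rho(f)\ge2v_P/\pi,\label{i1}\\
e=P^{-2}\ \text{ for }\phi_2\quad&\Longrightarrow\quad\rho(f)\le2v_P/\pi .\label{i2}
\end{align}

\step{Lower bound.} For $\phi_1$ we have $p^\perp=x/(2v_PP^2)$. With $P=N$, the hypothesis of \eqref{i1} holds. Thus $\underline\rho(f)\ge\rho_-(b)$.

\step{Upper bound.} With $P=N^*$, the hypothesis of \eqref{i2} holds because $N((\nabla N^*)^\perp)=1$. Thus $\rho(f)\le\rho_+(b)$.

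\step{Sharpness.} For $f=f_P$ we use the second assertion of Proposition \ref{patch}. The form $Q_\tau$ has determinant $1$, so $Q_\tau((\nabla Q_\tau)^\perp)=4Q_\tau$. Together with \eqref{touch}, this verifies the hypotheses of both \eqref{i1} and \eqref{i2}. Hence $f_N$ has order $\rho_-(b)$, and $f_{N^*}$ has order $\rho_+(b)$.

The sets $\Omega_b$ depend continuously on $b$, and so do $\rho_\pm(b)$. We take $b_1$ so close to $b_0$ that $\rho_+(b_1)<9/4$. Applying the construction with all $b'\in(b_0,b]$, and including $f_0$, we obtain every order in $[\rho_-(b),\rho_+(b)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $b<b'$, then $\Omega_b$ lies in the interior of $\Omega_{b'}$. The maxima defining $N$ are attained only on the boundary, so $\rho_-$ is strictly decreasing. By Theorem \ref{interval}, there is a function of order $\rho_-(b)$ with Bloch radius at most $b$. By the same theorem and Theorem A, a transcendental function with Bloch radius less than $b$ has larger order. This proves that $\B_{\rho_-(b)}=b$ and that the infimum is attained.

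For \eqref{asym}, write $\lambda(\tau)=\omega+\zeta$. Let $\pi/3+\beta_i$ be the angles of the triangle $0,1,\lambda(\tau)$. Then $\sum\beta_i^2\sim\frac32|\zeta|^2$ as $\zeta\to0$. The identity $r_\tau/R_\tau=\sum\cos(\pi/3+\beta_i)-1$ gives
$$\frac{4R_\tau}{r_\tau}=8+(6+o(1))|\zeta|^2 .$$
Since $\tan^2b=8+(36\sqrt2+o(1))(b-b_0)$, the boundary of $\Omega_b$ satisfies $|\zeta|^2\sim6\sqrt2\,(b-b_0)$.

So $\Omega_b$ is asymptotically a hyperbolic disc about $\omega$ of radius $D$, where
$$\mu_0^2D^2=6\sqrt2\,(b-b_0),\qquad \mu_0=|\lambda'(\omega)|\Im\omega=\frac{3\,\Gamma(1/3)^6}{2^{11/3}\pi^3}.$$
The value of $\mu_0$ follows from $\lambda'=i\pi\lambda(1-\lambda)\theta_3^4$ and the classical evaluation $|\theta_3(\omega)|=2^{1/3}3^{1/8}\Gamma(1/3)^{3/2}/(2\pi)$, where $\theta_3$ is Jacobi's theta constant.

The maximum of $Q_\tau$ over a hyperbolic disc of radius $D$ about $\omega$ is $e^DQ_\omega$. Hence $2-\rho_-(b)\sim2D$, and
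$$b-b_0\sim\frac{\mu_0^2}{24\sqrt2}\,\big(2-\rho_-(b)\big)^2 .$$
This is \eqref{asym}.
\end{proof}

\end{document}
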